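\documentclass[10pt]{amsart}
\usepackage{amssymb, amsthm, amsmath}

\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}

\newcommand\C{{\mathbb C}}
\newcommand\T{{\mathbb T}}
\newcommand\cA{{\mathcal A}}
\newcommand\cB{{\mathcal B}}
\newcommand\cC{{\mathcal C}}
\newcommand\cD{{\mathcal D}}
\newcommand\cP{{\mathcal P}}
\newcommand\AS{{\mathfrak S}}
\newcommand\CS{{\mathfrak C}}
\newcommand\DS{{\mathfrak D}}
\newcommand\sa{{\mathsf a}}
\newcommand\sbb{{\mathsf b}}
\newcommand\scc{{\mathsf c}}
\newcommand\sd{{\mathsf d}}
\newcommand\spp{{\mathsf p}}
\newcommand\sq{{\mathsf q}}
\newcommand\MM{{\mathsf M}}
\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\ga{\gamma}
\newcommand\de{\delta}
\newcommand\la{\lambda}
\newcommand\om{\omega}
\newcommand\Om{\Omega}
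\newcommand\Ti{\Theta}
\newcommand\es{\emptyset}
\newcommand\ssm{\smallsetminus}
\newcommand\ov{\overline}
\newcommand\wh{\widehat}
\DeclareMathOperator{\IG}{IG}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\jp}{jump}

\begin{document}

\title{A product rule for theta and eta polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a positive combinatorial rule for multiplying an arbitrary theta or eta polynomial by one indexed by a strict partition whose parts all exceed $k$. The rule counts ways of sorting a row of sets of signed integers, and it remains valid when the first factor is any Billey-Haiman Schubert polynomial with no descents after $k$. We also obtain positive rules for a larger family of products with separated descents in types B, C, and D, and for the expansion of any type C Schubert polynomial in type A Schubert polynomials.
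\end{abstract}

\maketitle

\section{Introduction}

Fix integers $0\leq k<n$, and consider the Grassmannian $\IG(n-k,2n)$ of isotropic $(n-k)$-planes in a symplectic space of dimension $2n$. Its Schubert classes correspond to $k$-strict partitions, those in which no part larger than $k$ is repeated, and they are represented by the theta polynomials $\Ti_\la$ of \cite{BKT2}. On even orthogonal Grassmannians this role is played by the eta polynomials $H_\la$ of \cite{BKT3}. Tamvakis \cite{T1, T4} deduced tableau formulas for both families from the Pieri rules. What the theory lacks is a Littlewood-Richardson rule, that is, a positive description of the coefficients in
\[
\Ti_\la\,\Ti_\mu=\sum_\nu c_{\la\mu}^\nu\,\Ti_\nu
\]
and in the analogous product of eta polynomials.

For $k=0$ this is the multiplication of Schur $Q$-functions, and a rule is given in \cite{St}. For $k>0$ there are the Pieri rules of \cite{PR1, PR2, BKT1}, which treat a single row or column, and a rule in \cite{T2} for products in which one factor is indexed by a small partition, with parts at most $k$. Searles and Yong \cite{SY} settled the adjoint and coadjoint varieties, while \cite{C, HKZ} compute the restrictions of classes from ordinary Grassmannians. A Pieri rule on isotropic flag manifolds appears in \cite{BS}.

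Our main theorem (Theorem \ref{main}) is a positive rule for $\Ti_\la\Ti_\mu$ and $H_\la H_\mu$, for every $k$ and every $\la$, when all parts of $\mu$ are greater than $k$. There is no bound on the number or size of these parts. The case $k=0$ contains all structure constants of the Schur $Q$-functions. By duality, the rule also computes $c_{\la\mu}^\nu$ for arbitrary $\la$ and $\mu$ when the parts of $\nu$ which exceed $k$ are sufficiently large (Corollary \ref{grasscor}).

The theorem holds on flag manifolds: the factor indexed by $\la$ may be replaced by any Schubert polynomial of \cite{BH} with no descents after $k$. In Theorem \ref{sep} we also allow the other factor to have many descents. This gives a counterpart of the type A rules for separated descents \cite{Ko, H, KZ} in which both factors may involve any number of sign changes. Corollary \ref{levi} expands each type C Schubert polynomial positively in type A Schubert polynomials. To our knowledge these rules are new for $k>0$. We do not obtain a rule for all triples $(\la,\mu,\nu)$, and that problem remains open.

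The proofs rest on restricting a Schubert class to the locus where the first member $A$ of an isotropic flag lies in a fixed maximal isotropic subspace $G$. We pass in small steps from a reference flag opposite to $G$ to one contained in $G$. The intermediate cycles are unions of Schubert varieties for a moving flag, and each step is an identity with at most three terms. The idea of changing a flag one step at a time comes from the geometric rules of Vakil \cite{V} and Coskun \cite{C}. The order of the steps is that of the wiring diagrams in \cite{FK}, and the use of sets as labels was suggested by the spin representations in \cite{KZ}.

Section \ref{prelim} sets up notation and defines the combinatorial moves. In Section \ref{red} we attach a cohomology class to each configuration and show that the moves preserve it. The product rules are derived in Section \ref{prod}.

\section{Preliminary results}
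\label{prelim}

\subsection{Weyl groups and Schubert polynomials}
Write $\ov{i}=-i$. In type C, let $W_n$ be the group of signed permutations $w=(w_1,\ldots,w_n)$. In type D, let $W_n$ be the subgroup of elements with an even number of negative entries; in this type we always assume that $n$ is even and $k\geq 1$. Let $\sigma_w$ be the Schubert class of codimension $\ell(w)$ on the complete isotropic flag manifold, and write $\sigma_u\sigma_v=\sum c_{uv}^w\sigma_w$. By \cite{BH}, the $c_{uv}^w$ are also the structure constants of the Schubert polynomials $\CS_w$ (respectively $\DS_w$), so we are free to increase $n$. The type B polynomials are $2^{-s(w)}\CS_w$, where $s(w)$ counts negative entries, and need no separate treatment. We say that $w$ has \emph{no descents after $k$} if $w_{k+1}<\cdots<w_n$.

\begin{defn}
Given $u\in W_n$, delete the negative entries in positions greater than $k$, and in type D replace $u_1$ by $|u_1|$. We call $u$ \emph{$k$-ordered} if what remains is an increasing sequence of positive integers. Let $a$ be the number of deleted entries. Moving them to the end of $u$, in the same order, produces an element $\wh u=u\varpi$, where $\varpi$ permutes the positions $k+1,\ldots,n$ and $\ell(\wh u)=\ell(u)+\ell(\varpi)$. A $k$-ordered element with no descents after $k$ is called \emph{large}.
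\end{defn}

A large element has the form
\[
u=(u_1,\ldots,u_k,\ov{p}_1,\ldots,\ov{p}_a,u_{k+a+1},\ldots,u_n),\qquad p_1>\cdots>p_a>0.
\]
We have $\Ti_\la=\CS_{w_\la}$ and $H_\la=\DS_{w_\la}$, where $w_\la$ is the $k$-Grassmannian element attached to $\la$ \cite[Prop.\ 6.2]{BKT2}, \cite[Prop.\ 6.3]{BKT3}. The above $u$ is $w_\mu$ for the partition with parts $\mu_j=k+p_j$ in type C, and $\mu_j=k+p_j-1$ in type D. Thus every strict partition with all parts greater than $k$ arises. In type D we also obtain those with last part $k$, with one of their two types; the other type is reached by the diagram automorphism, which preserves structure constants.

\begin{lemma}
\label{cycle}
Let $u$ be $k$-ordered and let $v$ have no descents after $k$. Then $c_{uv}^w=c_{\wh u v}^{w\varpi}$ if $\ell(w\varpi)=\ell(w)+\ell(\varpi)$, and $c_{uv}^w=0$ otherwise.
\end{lemma}
\begin{proof}
The divided difference operator attached to $\varpi$ sends $\sigma_z$ to $\sigma_{z\varpi^{-1}}$ if $\ell(z\varpi^{-1})=\ell(z)-\ell(\varpi)$, and to zero otherwise. It commutes with multiplication by $\sigma_v$. Apply it to $\sigma_{\wh u}\sigma_v$.
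\end{proof}

\subsection{Rows and moves}
A \emph{row} of rank $r$ is a sequence $\rho=(I_0\,|\,I_1,\ldots,I_n)$ of sets of non-zero integers in which each absolute value $1,\ldots,r$ occurs exactly once, and no other occurs. We require $I_0$ to consist of positive integers in type C, and to be empty in type D. For $i\geq 1$ we call $I_i$ the $i$-th \emph{box}. A row is \emph{simple} if $I_0=\es$ and every box has at most one element. We agree that $\min\es=+\infty$ and $\max\es=-\infty$.

\begin{defn}
\label{moves}
The operator $M_i$ changes two adjacent sets $(J,I)$ of a row. It sends the row to the sum of the outcomes of those moves L, R, S which are permitted.

\smallskip\noindent
(a) For $i\geq 1$, let $(J,I)=(I_i,I_{i+1})$.
\begin{itemize}
\item[L.] If $\min I<\min J$, transfer $\min I$ to $J$.
\item[R.] If $\max J>\max I$, transfer $\max J$ to $I$.
\item[S.] If $|I|=|J|\leq 1$, change nothing.
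\end{itemize}
(b) For $i=0$ in type C, let $(J,I)=(I_0,I_1)$.
\begin{itemize}
\item[L.] If $c=\min I$ is negative and $-c>\max J$, remove $c$ from $I$ and add $-c$ to $J$. This outcome has coefficient $2$.
\item[R.] If $\max J>\max I$, transfer $\max J$ to $I$.
\item[S.] If $J=\es$ and $|I|\leq 1$, change nothing.
\end{itemize}
(c) For $i=0$ in type D, let $(J,I)=(I_1,I_2)$.
\begin{itemize}
\item[L.] If $I\neq\es$ and $c=\min I$ satisfies $c<-|j|$ for all $j\in J$, remove $c$ from $I$ and add $-c$ to $J$.
\item[R.] If $J\neq\es$, $c=\min J$, and $-c$ exceeds every element of $(I\cup J)\ssm\{c\}$, remove $c$ from $J$ and add $-c$ to $I$.
\item[S.] If $|I|=|J|\leq 1$, change nothing.
\end{itemize}
\end{defn}

The operator $\MM$ consists of $n$ rounds, performed in the order $i=1,\ldots,n$. In type C, round $i$ applies $M_{i-1},\ldots,M_1,M_0$, in this order. In type D it applies $M_{i-1},\ldots,M_1$ if $i$ is odd, and $M_{i-1},\ldots,M_2,M_0$ if $i$ is even. Let $K(\rho,\rho')$ be the coefficient of $\rho'$ in $\MM\rho$.

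Suppose that $z\in W_n$ and that $z_{r+1}<\cdots<z_n$ all have the same sign. We let $\rho(z)$ be the simple row of rank $r$ in which, for each $j\leq r$, box $|z_j|$ contains $j$ or $\ov{j}$, according to the sign of $z_j$.

\subsection{Jump sets}
Let $V$ have dimension $2r$ and a nondegenerate form, skew in type C and symmetric in type D. We index a complete isotropic flag as
\[
E_{\ov r}\subset\cdots\subset E_{\ov 1}\subset E_1\subset\cdots\subset E_r=V,\qquad E_c=E_{\ov{c+1}}^\perp\ \ (1\leq c<r).
\]
In type D, $E_{\ov 1}$ may belong to either family. For a subspace $N$, let $\jp(N)$ be the set of indices $c$ at which $\dim (N\cap E_c)$ increases, and put $\jp(N/N')=\jp(N)\ssm\jp(N')$. If $N$ is isotropic, then $\jp(N^\perp/N)$ consists of the $c$ such that neither $c$ nor $-c$ lies in $\jp(N)$. We will use the following fact.
\begin{itemize}
\item[$(*)$] In a subquotient with jump set $J$, a general line has jump $\max J$ and a general hyperplane has jump set $J\ssm\{\min J\}$. For $c\in J$, the lines with jump $c$ form a single point if $c=\min J$, and a family of positive dimension otherwise. The same holds for the hyperplanes with jump set $J\ssm\{c\}$, with $\max J$ in place of $\min J$.
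\end{itemize}

Let $\rho$ be a row and $0=N_{n+1}\subset N_n\subset\cdots\subset N_1$ an isotropic flag with $\dim N_i/N_{i+1}=|I_i|$. The Schubert variety $\Om_\rho(N_\bullet)$ is the closure of the set of $E_\bullet$ for which $\jp(N_i/N_{i+1})=I_i$ for all $i\geq 1$. When $r=n$ and $I_i=\{w^{-1}(i)\}$ we write $\Om_w(N_\bullet)$. Its class is $\sigma_w$, where in type D the flag manifold is the component on which $E_{\ov 1}$ lies in the family of $N_1$.

Let $\T$ be a maximal torus, and let $e(\cdot)$ denote the equivariant Euler class.

\begin{lemma}
\label{push}
Let $N'_\bullet$ be a $\T$-fixed isotropic flag. Let $\cP$ be the projective space of isotropic flags $N_\bullet$ which differ from $N'_\bullet$ in one member only, in one of the following ways:
\begin{itemize}
\item[(a)] $N'_{i+1}$ is a hyperplane in $N_{i+1}$;
\item[(b)] $N_{i+1}$ is a hyperplane in $N'_{i+1}$;
\item[(c)] in type D, $N_1\cap N_1'$ is a hyperplane in both $N_1$ and $N'_1$.
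\end{itemize}
Here $i\geq 1$, or $i=0$ in type C. In cases {\rm (a)} and {\rm (b)}, let $\rho'$ be the outcome of the move {\rm L}, respectively {\rm R}, of $M_i$ on $\rho$. In case {\rm (c)}, let $\rho'$ be obtained by replacing $c=\min I_1$ with $-c$; this is permitted if $-c$ exceeds the other elements of $I_1$. Then
\begin{equation}
\label{pusheq}
\sum_{N\in\cP^\T}\frac{[\Om_\rho(N_\bullet)]}{e(T_N\cP)}
=\begin{cases}[\Om_{\rho'}(N'_\bullet)] & \text{if the move is permitted},\\ 0&\text{otherwise}.\end{cases}
\end{equation}
\end{lemma}
\begin{proof}
By localization, the sum is the push-forward of the irreducible variety $\{(N_\bullet,E_\bullet): N_\bullet\in \cP,\ E_\bullet\in\Om_\rho(N_\bullet)\}$. Its image is stable under the stabilizer of $N'_\bullet$, so it is a Schubert variety. To identify the image and the general fibre we may, by homogeneity, fix a general pair $(N_\bullet,E_\bullet)$ and let $N'_\bullet$ be general.

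In case (a), $N'_{i+1}/N_{i+2}$ is a general hyperplane of $N_{i+1}/N_{i+2}$, so it loses the jump $c=\min I_{i+1}$. Then $N_{i+1}/N'_{i+1}$ is a line with jump $c$ in $N_i/N'_{i+1}$, or in $(N'_1)^\perp/N'_1$ when $i=0$. These spaces have jump sets $I_i\cup\{c\}$ and $\pm I_0\cup\{\pm c\}$. By $(*)$, the map is birational onto its image if $c$ is the least element of this set, and has fibres of positive dimension otherwise. This is the condition for the move L.

In case (b), $N'_{i+1}/N_{i+1}$ is a general line, with jump $c=\max I_i$. We recover $N_{i+1}$ as a hyperplane exactly when $c>\max I_{i+1}$.

In case (c), $H=N_1\cap N_1'$ loses the jump $c=\min I_1$. The spaces $N_1/H$ and $N'_1/H$ are the two isotropic lines of $H^\perp/H$, so the second has jump $-c$. We recover $H$, and hence $N_1$, exactly when $-c$ is the largest jump of $N'_1/N_2$.
\end{proof}

\subsection{Interpolation identities}
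For finite sets $S,S'$ of variables, let $\Pi S$ be the product of the elements of $S$, let $S_s=S\ssm\{s\}$, and let $(S|S')=\prod_{s\in S,\,s'\in S'}(s-s')$. The sets $-S$ and $S^2$ are formed elementwise. For a function $f$ of one variable $t$, put
\[
\langle f\rangle_S=\sum_{s\in S}\frac{f(s)}{(S_s|s)}.
\]
For $S\neq\es$, Lagrange interpolation gives $\langle 1/t\rangle_S=1/\Pi S$, while $\langle t^d\rangle_S$ equals $0$ for $0\leq d<|S|-1$ and $(-1)^d$ for $d=|S|-1$.

Given four sets $\cA,\cB,\cC,\cD$, with typical elements $\al,\be,\ga,\de$, define
\begin{align*}
\sa_\al&=\frac{1}{(\al|\cA_\al)(-\cC|\al)}, &
\sbb_\be&=\frac{1}{(\cB_\be|\be)(\be|-\cD)},\\
\scc_\ga&=\frac{1}{(\ga|\cC_\ga)(-\ga|\cA)}, &
\sd_\de&=\frac{1}{(\cD_\de|\de)(\cB|-\de)}.
\end{align*}
Expanding $\langle 1/t\rangle_{\cB\cup-\cD}$ and $\langle f\rangle_{\cA\cup-\cC}$, we find that
\begin{gather}
\label{id1}
\sum_\be\frac{\sbb_\be}{\be}+\sum_\de\frac{\sd_\de}{\de}=\frac{1}{\Pi\cB\,\Pi\cD}\qquad\text{if }\cB\cup\cD\neq\es,\\
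\label{id2}
\sum_\al f(\al)\,\sa_\al-\sum_\ga f(-\ga)\,\scc_\ga=(-1)^{|\cA|-1}\langle f\rangle_{\cA\cup-\cC}.
\end{gather}

\section{Reduction formulas for colored rows}
\label{red}

\subsection{The class of a colored row}
\label{classdef}
Color each box of a row $\rho$ of rank $r$ black or white. Write $|I_i|=l_i+h_i$, where $l_i-h_i\in\{0,1\}$ for a black box and $h_i-l_i\in\{0,1\}$ for a white one.

Let $Q$ be a vector space of dimension $r$, let $\T\subset\GL(Q)$ be a maximal torus, and give $Q\oplus Q^*$ its natural form. Consider the variety $Z$ of filtrations
\[
0=P_{n+1}\subset\cdots\subset P_1\subset P'_1\subset\cdots\subset P'_{n+1}=Q
\]
with $\dim P_i/P_{i+1}=l_i$ and $\dim P'_{i+1}/P'_i=h_i$. Each filtration gives an isotropic flag $N_i=P_i\oplus(P'_i)^\perp$, where $(P_i')^\perp\subset Q^*$ is the annihilator. Set
\[
e_\rho=\prod_{i\text{ black}}e(Q/P_i)\prod_{i\text{ white}}e(Q/P'_{i+1}).
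\]
We cap $e_\rho$ with the family of varieties $\Om_\rho(N_\bullet)$ over $Z$, and push forward to the isotropic flag variety of $Q\oplus Q^*$. The result is a $\GL(Q)$-equivariant class $[\rho]$, and by localization
\begin{equation}
\label{loc}
[\rho]=\sum_{P\in Z^\T}\frac{e_\rho(P)}{e(T_PZ)}\,[\Om_\rho(N_\bullet)].
\end{equation}
We extend $[\,\cdot\,]$ linearly. The equivariant cohomology of the flag variety is torsion free, so identities among these classes can be checked using (\ref{loc}).

\subsection{The operators $M_i$ for $i\geq 1$}

\begin{prop}
\label{bulk}
Let $i\geq 1$, and suppose that box $i$ of $\rho$ is black and box $i+1$ is white. Then $[\rho]=[M_i\rho]$, where these two colors are interchanged in $M_i\rho$.
\end{prop}
\begin{proof}
This is clear if both boxes are empty, so assume they are not. Put $(l,h;l',h')=(l_{i+1},h_{i+1};l_i,h_i)$. After the moves L, R, and S these numbers become
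\[
(l,h-1;l',h'+1),\qquad (l+1,h;l'-1,h'),\qquad (1,0;0,1),
\]
respectively. In (\ref{loc}), fix all members of the filtration other than $P_{i+1}$ and $P'_{i+1}$. Let $\cA,\cB,\cC,\cD$ be the sets of weights of
\[
P_{i+1}/P_{i+2},\qquad P_i/P_{i+1},\qquad P'_{i+1}/P'_i,\qquad P'_{i+2}/P'_{i+1}.
\]
Then $N_{i+1}/N_{i+2}$ has weights $\cA\cup-\cD$, and $N_i/N_{i+1}$ has weights $\cB\cup-\cC$. Up to a common factor, the coefficient in (\ref{loc}) after a move is
\[
\om=\frac{\Pi\cB\,\Pi\cD}{(\cB|\cA)(\cD|\cC)},
\]
and before the move it is $\om/(\Pi\cB\,\Pi\cD)$.

Substitute (\ref{pusheq}) into the formula (\ref{loc}) for the outcomes of L and R. Since (\ref{pusheq}) vanishes for a move which is not permitted, we may include the term L whenever $h>0$ and the term R whenever $l'>0$. This expresses $[M_i\rho]$ in terms of the classes $[\Om_\rho(N_\bullet)]$. A flag $N$ receives the contribution $\om(N')/e(T_N\cP)$ from each flag $N'$ of the appropriate dimensions which is obtained from $N$ by transferring one weight. Divided by $\om(N)$, the contributions are as follows.
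\[
\begin{array}{c|cccc}
\text{transfer} & \de\to\cC & \al\to\cB & \be\to\cA & \ga\to\cD\\ \hline
\text{move} & \mathrm{L} & \mathrm{L} & \mathrm{R} & \mathrm{R}\\
\text{contribution} & \sd_\de/\de & \al\,\sa_\al & \sbb_\be/\be & \ga\,\scc_\ga
\end{array}
\]
For instance, in the first column $\om(N')/\om(N)=(\de|\cC)/(\de\,(\cD_\de|\de))$ and $e(T_N\cP)=(\cB|-\de)(\de|\cC)$. In the third, $\om(N')/\om(N)=(\be|\cA)/(\be\,(\cB_\be|\be))$ and $e(T_N\cP)=(\be|\cA)(\be|-\cD)$.

Two kinds of flags $N$ occur. If $(|\cA|,|\cD|)=(l,h)$, the first and third columns contribute. Their total is $1/(\Pi\cB\,\Pi\cD)$ by (\ref{id1}), which is the required coefficient. If $(|\cA|,|\cD|)=(l+1,h-1)$, the other two columns contribute, and the required coefficient is zero. Here $|\cC|=h'+1$. By (\ref{id2}) with $f=t$, the total vanishes unless $l=h'=0$, when it is $-1$. In that case both boxes are singletons, and the total is cancelled by the move S.
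\end{proof}

\subsection{The operator $M_0$ in type C}

\begin{prop}
\label{wallC}
In type C, if box $1$ of $\rho$ is white, then $[\rho]=[M_0\rho]$, where box $1$ is black in $M_0\rho$.
\end{prop}
\begin{proof}
We may assume that $I_0\cup I_1\neq\es$. Put $(l,h)=(l_1,h_1)$, and let $\cA,\cB,\cD$ be the weights of $P_1/P_2$, $P'_1/P_1$, and $P'_2/P'_1$. Up to a common factor, the coefficient after a move is
\[
\om=\frac{\Pi\cB\,\Pi\cD}{(\cB|\cA)(\cD|\cA)(\cD|\cB)},
\]
and before the move it is again $\om/(\Pi\cB\,\Pi\cD)$. We argue as in Proposition \ref{bulk}. The move L corresponds to the transfers $\de\to\cB$ and $\al\to\cB$, for which $e(T_N\cP)$ equals $2\de\,(\cB|-\de)(\de|\cB)$ and $-2\al\,(\cB|\al)(-\cB|\al)$. Including the coefficient $2$, they contribute $\sd_\de/\de$ and $-\sa_\al$. The move R corresponds to $\be\to\cA$ and $\be\to\cD$, which contribute $\sbb_\be/\be$ and $\scc_\be$. Here $\sa$ and $\scc$ are evaluated with $\cC=\cB$.

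If $(|\cA|,|\cD|)=(l,h)$, then (\ref{id1}) gives the required coefficient. If $(|\cA|,|\cD|)=(l+1,h-1)$, then by (\ref{id2}) with $f=-1$ the total vanishes unless $l=0$ and $\cB=\es$. In that case it is $-1$, and is cancelled by the move S.
\end{proof}

\subsection{The operator $M_0$ in type D}

\begin{prop}
\label{wallD}
In type D, if boxes $1$ and $2$ of $\rho$ are white, then $[\rho]=[M_0\rho]$, where both boxes are black in $M_0\rho$.
\end{prop}
\begin{proof}
We may assume that $I_1\cup I_2\neq\es$. Use the notation of Proposition \ref{bulk} with $i=1$, and note that now $l'\leq h'\leq l'+1$. The moves L, R, and S change $(l,h;l',h')$ to $(l,h-1;l'+1,h')$, $(l+1,h;l',h'-1)$, and $(1,0;1,0)$. Up to a common factor, the coefficient after a move is
\[
\om=\frac{\Pi\cB\,(\Pi\cC)^2(\Pi\cD)^2}{(\cB|\cA)(\cC|\cA)(\cD|\cA)(\cC|\cB)(\cD|\cB)(\cD|\cC)},
\]
and before the move it is $\om/(\Pi\cB\,(\Pi\cC)^2\,\Pi\cD)$.

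The move L is the move of Lemma \ref{push}(a) followed by that of Lemma \ref{push}(c), and R is (c) followed by (b). Applying (\ref{pusheq}) twice, we see that each contribution to a flag $N$ is a product of two factors, one for each of two successive transfers. Each factor is evaluated on the sets at hand when its transfer is made, according to the following table.
\[
\begin{array}{cc|cc|cc}
\multicolumn{2}{c|}{\text{(a)}}&\multicolumn{2}{c|}{\text{(b)}}&\multicolumn{2}{c}{\text{(c)}}\\
\de\to\cC & \al\to\cB & \be\to\cA & \ga\to\cD & \ga\to\cB & \be\to\cC\\ \hline
\sd_\de & \al\,\sa_\al & \sbb_\be/\be & \scc_\ga & \spp_\ga & \sq_\be
\end{array}
\]
Here
\[
\spp_\ga=\frac{1}{\ga\,((\cC_\ga)^2|\ga^2)}\qquad\text{and}\qquad \sq_\be=\frac{\be}{((\cB_\be)^2|\be^2)}.
\]
Indeed, for $\ga\to\cB$ the ratio of the values of $\om$ is $(\ga|\cB)/(\ga\,(\cC_\ga|\ga))$ and the tangent weights have product $(\ga|\cB)(\ga|-\cC_\ga)$. For $\be\to\cC$ these are $\be\,(\cC|\be)/(\be|\cB_\be)$ and $(-\be|\cB_\be)(\cC|\be)$.

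There are four cases for $(|\cA|,|\cD|;|\cB|,|\cC|)$. In each display below the first term comes from L. The second comes from R, with the sum over its second transfer rewritten using (\ref{id1}), or (\ref{id2}) with $f=1$.

\smallskip
\emph{Case $(l,h;l',h')$.} The total is
\begin{multline*}
\sum_\de\sd_\de\Bigl(\frac{1}{\de\,(\cC^2|\de^2)}+\sum_\ga\frac{\spp_\ga}{\de^2-\ga^2}\Bigr)
+\sum_\ga\spp_\ga\Bigl(\frac{1}{\ga\,\Pi\cB\,\Pi\cD}-\sum_\de\frac{\sd_\de}{\de(\ga+\de)}\Bigr)\\
=\frac{\langle 1/t\rangle_{\cC^2}}{\Pi\cB\,\Pi\cD}+\sum_\de\frac{\sd_\de}{\de}\,\langle 1\rangle_{\cC^2\cup\{\de^2\}}.
\end{multline*}
If $\cC\neq\es$, this is $1/(\Pi\cB\,(\Pi\cC)^2\,\Pi\cD)$, as required. If $\cC=\es$, then $\cB=\es$, and we get the required value $1/\Pi\cD$ from (\ref{id1}). In the other three cases the required value is zero.

\smallskip
\emph{Case $(l,h;l'+2,h'-2)$.} The total is
\[
\sum_{\de,\be}\sd_\de\sq_\be+\sum_\be\sq_\be\Bigl(\frac{\be}{\Pi\cB\,\Pi\cD}-\sum_\de\frac{(\be+\de)\,\sd_\de}{\de}\Bigr)
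=\langle t\rangle_{\cB^2}\Bigl(\frac{1}{\Pi\cB\,\Pi\cD}-\sum_\de\frac{\sd_\de}{\de}\Bigr).
\]
It vanishes, because $h'\geq 2$ forces $|\cB|\geq 3$.

\smallskip
\emph{Case $(l+1,h-1;l'-1,h'+1)$.} The total is
\[
\sum_{\al,\ga}\al\,\sa_\al\spp_\ga-\sum_{\ga,\al}\spp_\ga(\ga+\al)\,\sa_\al=-\langle 1\rangle_{\cC^2}\sum_\al\sa_\al.
\]
It vanishes, because $l'\geq 1$ forces $|\cC|\geq 2$.

\smallskip
\emph{Case $(l+1,h-1;l'+1,h'-1)$.} The total is
\[
\sum_\al\al\,\sa_\al\Bigl(\frac{\al}{(\cB^2|\al^2)}+\sum_\be\frac{\sq_\be}{\al^2-\be^2}\Bigr)-\sum_{\be,\al}\frac{\sq_\be\,\sa_\al}{\al+\be}
=\sum_\al\sa_\al\,\langle t\rangle_{\cB^2\cup\{\al^2\}}.
\]
This vanishes unless $l'=0$. Then $h'=1$ and $\cC=\es$, so the total is $(-1)^{|\cA|}\langle 1\rangle_\cA$, which vanishes unless $l=0$. In the remaining case both boxes are singletons, and the total $-1$ is cancelled by the move S.
\end{proof}

\section{Product rules}
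\label{prod}

\subsection{Restriction of Schubert classes}
Let $n=a+r$ with $a,r\geq 1$. Write a space $V$ of dimension $2n$ as a sum $F\oplus G$ of maximal isotropic subspaces, with dual bases $f_i$ and $g_i$. Define flags by $F_i=\langle f_i,\ldots,f_n\rangle$ and $G_i=\langle g_i,\ldots,g_n\rangle$. In type D, $F$ and $G$ lie in the same family, since $n$ is even.

Consider the manifold of isotropic flags $A=E_{\ov{r+1}}\subset E_{\ov r}\subset\cdots\subset E_{\ov 1}$, where $\dim A=a$. Its Schubert varieties are indexed by the $z\in W_n$ with $z_{r+1}<\cdots<z_n$. Let $Y$ be the subvariety on which $A\subset G$. The varieties $\Om_z(G_\bullet)$ with $z_n<0$ give a basis of the homology of $Y$.

Let $Q=G/A$ be the quotient bundle on $\Gr(a,G)$. Then $Q^*=F\cap A^\perp$ and $A^\perp/A=Q\oplus Q^*$, so $Y$ is the isotropic flag bundle of $Q\oplus Q^*$. (In type D this bundle has a second component, which we discard.) Hence each colored row $\rho$ of rank $r$ defines a class $[\rho]$ on $Y$.

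\begin{lemma}
\label{ends}
{\rm (a)} Suppose all boxes of $\rho$ are black. Then $[\rho]=0$ unless $\rho$ is simple. If $\rho=\rho(z)$ with $z_n<0$, then $[\rho]=[\Om_z(G_\bullet)]$.

{\rm (b)} If $0<v_{r+1}<\cdots<v_n$ and all boxes of $\rho(v)$ are white, then $[\rho(v)]=\sigma_v|_Y$.
\end{lemma}
\begin{proof}
(a) The vectors $g_1,\ldots,g_n$ define a section of $\bigoplus_i Q/P_i$, whose Euler class is $e_\rho$. If $\rho$ is not simple, then $P_1\neq Q$. The section then has no zeros, because the $g_i$ span $Q$.

Let $\rho$ be simple. The section is general, since any two bases of $G$ are conjugate under $\GL(G)$, so its zero scheme is smooth of the expected codimension. This scheme is a tower of projective bundles: for each non-empty box $i$, the preimage of $P_{i+1}$ in $G$ is a hyperplane in the preimage of $P_i$, subject only to containing $G_{i+1}$. On a dense open subset, $P_i$ is the image of $G_i$ in $Q$, and $A\cap G_i\neq A\cap G_{i+1}$ exactly when box $i$ is empty. Thus the family of varieties $\Om_\rho(N_\bullet)$ over the zero scheme maps birationally onto $\Om_z(G_\bullet)$.

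(b) The same argument applies to $\bigoplus_i Q/P'_{i+1}$. On a dense open subset of the zero scheme, $P'_{i+1}$ is the image of $\langle g_1,\ldots,g_i\rangle$, so $N_i=F_i\cap A^\perp$. Therefore $[\rho(v)]$ is the class of the closure of the intersection of $Y$ with the open cell of $\Om_v(F_\bullet)$. The stabilizer of $G$ preserves $Y$, and $F_\bullet$ lies in its dense orbit on flags. By Kleiman's theorem \cite{Kl}, $\Om_v(F_\bullet)$ therefore meets $Y$ properly and generically transversally, and the part in the open cell is dense.
\end{proof}

\begin{thm}
\label{restr}
If $0<v_{r+1}<\cdots<v_n$, then
\[
\sigma_v|_Y=\sum_z K(\rho(v),\rho(z))\,[\Om_z(G_\bullet)],
\]
summed over all $z\in W_n$ with $z_{r+1}<\cdots<z_n<0$.
\end{thm}
\begin{proof}
Color $\rho(v)$ white. Each operator in $\MM$ is applied to boxes whose colors are those required in Proposition \ref{bulk}, \ref{wallC}, or \ref{wallD}, and at the end all boxes are black. Hence $[\rho(v)]=[\MM\rho(v)]$, and the result follows from Lemma \ref{ends}.
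\end{proof}

\subsection{Multiplication by a large element}
Given $n\geq p_1>\cdots>p_a\geq 1$, let $\tau(p)$ be the sequence of $n$ boxes with the entries $\ov n,\ldots,\ov{r+1}$, from left to right, in positions $p_a,\ldots,p_1$, and all other boxes empty. Let $\tau_0$ be the sequence with these entries in the last $a$ boxes. Juxtaposition with a row of rank $r$ gives a row of rank $n$ with $2n$ boxes. On such rows, $\MM$ acts on $I_0$ and the first $n$ boxes. Let $\MM'$ be the operator which, for $j=1,\ldots,n$ in turn, applies $M_{n+j-1},\ldots,M_j$.

\begin{thm}
\label{main}
Let $u$ be large, with $(u_{k+1},\ldots,u_{k+a})=(\ov p_1,\ldots,\ov p_a)$ as in \S 2.1, and let $v$ and $w$ have no descents after $k$. Choose $n=a+r$ so that $r>k$, the elements $u,v,w$ lie in $W_n$, and $v_i=i$ for $i>r$. Put
\[
\wh w=(w_1,\ldots,w_k,\,w_{k+a+1},\ldots,w_n,\,w_{k+1},\ldots,w_{k+a}).
\]
If $w_{k+a}>0$, then $c_{uv}^w=0$. Otherwise $c_{uv}^w$ is the coefficient of $\tau_0\,\rho(\wh w)$ in $\MM'\MM\bigl(\rho(v)\,\tau(p)\bigr)$.

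In other words, $c_{uv}^w$ counts the sequences of permitted moves leading from $\rho(v)\,\tau(p)$ to $\tau_0\,\rho(\wh w)$, each with weight $2^m$, where $m$ is the number of times an entry passes into $I_0$.
\end{thm}
\begin{proof}
We have $\wh w=w\varpi$, and the lengths add, so $c_{uv}^w=c_{\wh uv}^{\wh w}$ by Lemma \ref{cycle}. The variety $\Om_{\wh u}(G_\bullet)$ is the preimage in $Y$ of the Schubert variety
\[
X_p=\{A\in\Gr(a,G): \dim (A\cap G_{p_j})\geq j\ \text{ for all } j\}.
\]
Hence $\sigma_{\wh u}\sigma_v$ is the push-forward from $Y$ of $[X_p]\cdot\sigma_v|_Y$. This proves the assertion for $w_{k+a}>0$.

The operators $M_i$ with $i\geq 1$ preserve $I_0$ and $\sum l_i$. It follows that a term of $\MM\rho(v)$ which is not simple cannot lead to $\tau_0\,\rho(\wh w)$. By Theorem \ref{restr}, it remains to prove the following claim.
\begin{itemize}
\item[] If $z_n<0$ and $z'_n<0$, then the coefficient of $[\Om_{z'}(G_\bullet)]$ in $[X_p]\cdot[\Om_z(G_\bullet)]$ equals the coefficient of $\tau_0\,\rho(z')$ in $\MM'(\rho(z)\,\tau(p))$.
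\end{itemize}

Let $Q'$ be the quotient bundle of rank $a$ on $\Gr'=\Gr(r,\C^n)$, and work over $\Gr(a,G)\times\Gr'$ with $\wh Q=Q\oplus Q'$. For a colored row of rank $n$ with $\sum l_i=r$ and $\sum h_i=a$, define a class $[\rho]'$ as in \S\ref{classdef}, with two changes: we use only the filtrations of $\wh Q$ with $P_1=P'_1=Q$, and we replace $e(\wh Q/P_i)$ by $e(Q/P_i)$. The proof of Proposition \ref{bulk} keeps $P_1$ fixed, and these changes affect only the common factor there. So that proposition holds for $[\,\cdot\,]'$. Coloring $\rho(z)$ black and $\tau(p)$ white, we obtain
\begin{equation}
\label{stage2}
[\rho(z)\,\tau(p)]'=[\MM'(\rho(z)\,\tau(p))]'.
\end{equation}
On the right the first $n$ boxes are white and the last $n$ are black. Take sections using the basis of $G$ for the black boxes and a basis of $\C^n$ for the white ones. As in Lemma \ref{ends}, only simple rows contribute.

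Let $\wh A=E_{\ov{r+1}}\subset\wh Q\oplus\wh Q^*$. No signs change under $\MM'$, so all cycles in (\ref{stage2}) lie in the locus $U$ where $\wh A\subset Q\oplus Q'^*$. In the fibre, $U$ is a union of Schubert cells, so its equivariant homology injects into that of the flag variety. Thus (\ref{stage2}) holds in $U$, and we may restrict it to the open set $U^\circ$ where $\wh A\cap Q=0$.

On $U^\circ$, the space $\wh A$ is the graph of a map $Q'^*\to Q$. The corresponding unipotent isometry identifies $U^\circ$ with the vector bundle $\Hom(Q'^*,Q)$ over $Y\times\Fl(Q'^*)$, where $\Fl(Q'^*)\to\Gr'$ is the complete flag bundle. This isometry preserves the reference flags which occur on the right side of (\ref{stage2}). A simple row on that side restricts to zero if one of $\ov n,\ldots,\ov{r+1}$ lies in a black box. Otherwise the row has the form $\tau\,\rho(z')$, and restricts to the pull-back of the product of $\Om_{z'}(G_\bullet)$ with the Schubert variety in $\Fl(Q'^*)$ given by $\tau$. These products are linearly independent, and $\tau_0$ gives the fibre over a point of $\Gr'$.

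Identify $\Gr'$ with $\Gr(a,G)$ by regarding $A'=Q'^*$ as a subspace of $(\C^n)^*\cong G$. The left side of (\ref{stage2}) is the zero section over the product of $\Om_z(G_\bullet)$ with the preimage of $X_p$. Its class in the base is therefore that of this product, multiplied by $e(\Hom(A',Q))$. This Euler class is the class of the diagonal $A'=A$. Consequently the coefficient of $\Om_{z'}(G_\bullet)$ times a fibre is the coefficient of $[\Om_{z'}(G_\bullet)]$ in $[X_p]\cdot[\Om_z(G_\bullet)]$. This proves the claim.
\end{proof}

When $p=(a,\ldots,1)$, the variety $X_p$ is the whole Grassmannian, and the formula reduces to $c_{uv}^w=K(\rho(v),\rho(\wh w))$.

\begin{example}
In type C, let $k=1$, $\mu=(3,2)$, $\la=(2,1)$, and $n=5$. Then $p=(2,1)$ and $v=w_\la=(3,\ov 1,2,4,5)$. One sequence of moves is shown below, starting with $\rho(v)$ and listing the rows after rounds $2,3,4,5$. Round $1$ changes nothing, and a dot denotes an empty set.
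\[
\begin{array}{c|ccccc}
\cdot & \ov 2 & 3 & 1 & \cdot & \cdot\\
2 & \cdot & 3 & 1 & \cdot & \cdot\\
\cdot & 2 & \cdot & \{1,3\} & \cdot & \cdot\\
\cdot & \cdot & \{1,2\} & \cdot & 3 & \cdot\\
\cdot & 1 & \cdot & 2 & \cdot & 3
\end{array}
\]
It has weight $2$, and ends at $\rho(\wh w)$ for $w=(1,\ov 4,\ov 2,3,5)=w_{(5,3)}$. Exactly four other sequences end at a row of the required form, and in the cohomology of $\IG(4,10)$ we find
\[
\Ti_{32}\,\Ti_{21}=2\,(\Ti_{62}+\Ti_{53}+\Ti_{521}+\Ti_{431}+\Ti_{4211}).
\]
\end{example}

\begin{cor}
\label{grasscor}
{\rm (a)} If $\mu$ is strict with all parts greater than $k$, then Theorem \ref{main} computes $\Ti_\la\Ti_\mu$ for every $k$-strict partition $\la$. If $\mu$ is strict with all parts at least $k$, and of any type, then it computes $H_\la H_\mu$ for every typed $k$-strict partition $\la$.

{\rm (b)} Let $\nu$ have $\ell$ parts greater than $k$ and $s$ further parts, and suppose that $\ell=0$ or $\nu_\ell>2k+s$. Then Theorem \ref{main} computes the coefficient of $\Ti_\nu$ in $\Ti_\la\Ti_\mu$ for all $\la$ and $\mu$.
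\end{cor}
\begin{proof}
Part (a) follows from the description of the large elements in \S 2.1.

For (b), we may assume that $k>0$. Poincar\'e duality on $\IG(n-k,2n)$ gives $c_{\la\mu}^\nu=c_{\nu^\vee\la}^{\mu^\vee}$, where $w_{\nu^\vee}$ is obtained from $w=w_\nu$ by negating and then sorting the entries after position $k$. The negative entries of $w$ have absolute values $\nu_j-k$, and exactly $s$ of its positive entries after position $k$ are less than $w_k$. If $\ell>0$ and $\nu_\ell-k<w_k$, then every positive integer below $\nu_\ell-k$ is one of these $s$ entries or one of $w_1,\ldots,w_{k-1}$. This gives $\nu_\ell\leq 2k+s$, contrary to hypothesis. So all $\nu_j-k$ with $j\leq\ell$ exceed $w_k$, which means that $w_{\nu^\vee}$ is large.
\end{proof}

\subsection{Separated descents}
For $z\in W_n$, let $\pi(z)\in S_n$ be the permutation whose inverse has the same relative order as $(z^{-1}(1),\ldots,z^{-1}(n))$. Write $\AS_\pi\AS_{\pi'}=\sum a_{\pi,\pi'}^{\pi''}\AS_{\pi''}$ for the product of type A Schubert polynomials.

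\begin{thm}
\label{sep}
Let $u\in W_n$ be $k$-ordered, with $\wh u=u\varpi$ and $a$ as in \S 2.1, and suppose that $r=n-a>k$. Let $v$ have no descents after $k$, with $v_i=i$ for $i>r$. If $\ell(w\varpi)=\ell(w)+\ell(\varpi)$, then
\[
c_{uv}^w=\sum_z K(\rho(v),\rho(z))\;a_{\pi(\wh u),\,\pi(z)}^{\pi(w\varpi)},
\]
summed over the $z\in W_n$ with $z_{r+1}<\cdots<z_n<0$ which have the same sign as $w\varpi$ in every position. Otherwise $c_{uv}^w=0$.
\end{thm}
\begin{proof}
Let $\widetilde Y$ be the variety of complete isotropic flags with $A\subset G$. The permutation $\pi(\wh u)$ has no descents after $a$, so $\AS_{\pi(\wh u)}$ defines a class on the variety of flags in $G$ with members of dimensions $1,\ldots,a$. Its pull-back to $\widetilde Y$ is $[\Om_{\wh u}(G_\bullet)]$. By Theorem \ref{restr},
\[
\sigma_{\wh u}\sigma_v=\sum_zK(\rho(v),\rho(z))\;\AS_{\pi(\wh u)}\cdot[\Om_z(G_\bullet)].
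\]

Fix a pattern of signs whose last $a$ terms are negative, and let $z^\circ$ be the element with this pattern whose inverse is decreasing. Consider the correspondence
\[
\{(G'_\bullet,E_\bullet)\in\Fl(G)\times\widetilde Y: E_\bullet\in\Om_{z^\circ}(G'_\bullet)\}.
\]
On a dense open subset of each fibre over $\Fl(G)$, the flag $G'_\bullet$ is the one cut out on $G$ by $E_\bullet$. Hence the correspondence sends the Schubert class $\AS_{\pi(z)}$ to $[\Om_z(G_\bullet)]$, for every $z$ with the given signs. The members of $G'_\bullet$ and $E_\bullet$ of dimension at most $a$ coincide, so the correspondence commutes with multiplication by $\AS_{\pi(\wh u)}$. This computes the coefficient of $\sigma_{w\varpi}$ in $\sigma_{\wh u}\sigma_v$, and Lemma \ref{cycle} completes the proof.
\end{proof}

In each term above, $\pi(\wh u)$ has no descents after $a$ and $\pi(z)$ has none before $a$. For exactly such pairs, the type A coefficient is counted by the reduced word tableaux of \cite{H} and by the puzzles of \cite{KZ}. Theorem \ref{sep} is thus a positive rule.

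\subsection{Expansion in type A Schubert polynomials}
The polynomial $\CS_w(x\,;y)$ is a polynomial in $y_1,y_2,\ldots$ and the Schur $Q$-functions $q_j(x)$. We set $x_i=0$ for $i>a$, and expand the result in the type A Schubert polynomials of the list of variables $(x_1,\ldots,x_a,y_1,y_2,\ldots)$. By symmetry in $x$, only permutations $\pi$ with $\pi_1<\cdots<\pi_a$ occur. For such $\pi\in S_n$, let $\rho_\pi$ be the simple row with the entry $\ov c$ in box $\pi_{a+c}$, for $1\leq c\leq r=n-a$.

\begin{cor}
\label{levi}
In type C, let $w\in W_r\subset W_n$, and let $-\rho(w)$ be the row $\rho(w)$ with all entries negated. The coefficient of $\AS_\pi$ in $\CS_w(x_1,\ldots,x_a\,;y)$ is $K(\rho_\pi,-\rho(w))$.
\end{cor}
\begin{proof}
The class $\sigma_w$ is obtained from $\CS_w$ by the substitution $q_j(x)\mapsto c_j(E_{\ov 1}^*)$, $y_j\mapsto c_1(E_{\ov j}/E_{\ov{j+1}})$; see \cite{BH, T3}. Consider the locus in $Y$ where $E_{\ov 1}=A\oplus Q^*$. Taking annihilators identifies it with the manifold of flags in $G$ with members of dimensions $a,a+1,\ldots,n$. There $c(E_{\ov 1}^*)=c(A^*)/c(A)$. It follows that $\sigma_w$ restricts to $\CS_w(x_1,\ldots,x_a\,;y)$, evaluated at the dual Chern roots of the tautological flag.

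By the proof of Lemma \ref{ends}(b), the white row $\rho_\pi$ gives the Schubert variety in this manifold which is dual to $\AS_\pi$. So the coefficient we seek is the degree of $\sigma_w\cdot[\rho_\pi]$. By Theorem \ref{restr} and Poincar\'e duality, this is the coefficient $K(\rho_\pi,-\rho(w))$.
\end{proof}

Our method uses the fact that the Schubert conditions attached to a large element involve only $\Sigma\cap G$, where $\Sigma$ is the point of the isotropic Grassmannian. For a general $k$-strict partition they involve $\Sigma^\perp\cap G$ as well. It would be very interesting to extend the moves of Definition \ref{moves} so that they keep track of this second subspace, since that is what a complete Littlewood-Richardson rule along these lines requires.

\end{document}
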